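\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\medskip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Directed paths of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2022 Dragani\'{c}, Munh\'{a} Correia, and Sudakov proved that a graph of
order $n$ and independence number $k$ has two vertices joined by paths of all
lengths from $O(\log n)$ to $(1-\varepsilon)n/k$. They asked how long an
interval of path lengths can be guaranteed in a directed graph.

We show that the answer is $(1-o(1))n/k$ as soon as $n/k$ exceeds a fixed power
of $\log n$: every large digraph has two vertices joined by directed paths of
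all lengths from $\log^{50}n$ to $(1-\varepsilon)n/k$.
\end{abstract}

\section{Introduction}

By a theorem of Gallai and Milgram \cite{GaMi}, a digraph of order $n$ and
independence number $k$ contains a directed path on at least $n/k$ vertices.
Disjoint unions of tournaments show that this is best possible. For many
purposes one long path is not enough, and one needs paths of many consecutive
lengths with the same ends. In undirected graphs Nikiforov \cite{Nik} produced
such paths by means of subgraphs that he called saws, and used them to determine
cycle-complete Ramsey numbers. Paths of consecutive lengths have since been
central in work on these numbers \cite{KLS} and on pancyclicity \cite{DMS,Let}.

Dragani\'{c}, Munh\'{a} Correia, and Sudakov \cite{DMS} found the asymptotically
optimal result for graphs. If $0<\varepsilon<1/2$, then every graph of order $n$
and independence number $k$ has two vertices joined by a path of length $\ell$
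for every integer $\ell$ with
\begin{equation}
\log_{1+\varepsilon}n\leq\ell\leq(1-\varepsilon)n/k.\label{und}
\end{equation}
In \cite[Section 2.3]{DMS} they asked whether this extends to directed graphs,
and how large an interval of lengths can be guaranteed there. Their proof
orients the edges away from the roots of breadth-first search trees, so it does
not apply when the orientation is given. Tournaments, for which $k=1$, were
treated by Thomassen \cite{Tho}; we know of no earlier result for general $k$.

Here we prove that (\ref{und}) extends to all digraphs, with the same right end
and with a power of $\log n$ at the left end. This determines the length of the
interval asymptotically whenever $n/k$ is at least $\log^{51}n$.

\section{Main results}

Digraphs have no loops or repeated arcs, but may have pairs of opposite arcs.
All paths are directed and have no repeated vertices. A $uv$\emph{-path} goes
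from $u$ to $v$; its \emph{length} is the number of its arcs and its
\emph{order} is the number of its vertices. The least length of a $uv$-path is
$\dist(u,v)$. The parameters $\alpha$ and $\chi$ refer to the underlying graph,
and for a set $Q$ of vertices of $G$ we write $\chi(Q)$ for $\chi(G[Q])$. The
symbol $\log$ denotes the logarithm to base $2$, and $[a,b]$ is the set of
integers between $a$ and $b$. Constants in $O(\cdot)$ depend only on
$\varepsilon$ or $\gamma$.

Adapting a notion from \cite{DMS}, we call a finite nonempty set of nonnegative
integers $d$\emph{-dense} if its least element is at most $d$ and its
consecutive elements differ by at most $d$.

\begin{theorem}
\label{main} For every $\varepsilon\in(0,1)$ there is $n_{0}$ such that every
digraph $G$ of order $n\geq n_{0}$ with $\alpha(G)\leq k$ has vertices $u,v$
that are joined by a $uv$-path of length $\ell$ for every
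\[
\ell\in\left[\log^{50}n,\ (1-\varepsilon)n/k\right].
\]
\end{theorem}

For acyclic digraphs the left end can be taken as in (\ref{und}), up to a
constant factor.

\begin{theorem}
\label{acyc} For every $\varepsilon\in(0,1)$ there is $C$ such that every
acyclic digraph $G$ of order $n\geq2$ with $\alpha(G)\leq k$ and
$n/k\geq C\log^{6}n$ has vertices $u,v$ that are joined by a $uv$-path of length
$\ell$ for every
\[
\ell\in\left[C\log n,\ (1-\varepsilon)n/k\right].
\]
\end{theorem}

The plan is that of \cite{Nik}. A small saw supplies a short interval of
lengths, a long path is chopped to give lengths with small gaps, and the two
families are collated. Both saws and chopping need new constructions in
digraphs. We state the required lemmas in Sections 2.1--2.3, deduce the theorems
in Section 2.4, and prove the lemmas in Section 2.5.

\subsection{Preliminary lemmas}

We shall use the following result of Gallai \cite{Gal} and Roy \cite{Roy}.

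\begin{theorem}[Gallai and Roy]
\label{GR} Every digraph $G$ has a path of order at least $\chi(G)$.\hfill$\Box$
\end{theorem}

The next lemma is a form of the random shift method of Miller, Peng, and Xu
\cite{MPX}.

\begin{lemma}
\label{shift} Let $V$ be a set of at most $N$ elements, let $M>0$ and
$0<\eta\leq1$, and let $f:V\times V\rightarrow\mathbb{R}\cup\{-\infty\}$ satisfy
$f(v,v)=0$ for all $v$. Then there are real numbers $s_{w}$, $w\in V$, with
\[
0\leq s_{w}\leq2M\ln(2N)/\eta,
\]
such that for all but at most $\eta|V|$ elements $v$ there is $w\in V$ with
\begin{equation}
f(v,w)+s_{w}\geq f(v,w')+s_{w'}+M\quad\text{for all }w'\neq w.\label{margin}
\end{equation}
\end{lemma}

An element $w$ satisfying (\ref{margin}) is unique. We call it the \emph{root}
of $v$, and we call $F(v)=f(v,w)+s_{w}$ the \emph{value} of $v$. Since
$f(v,v)=0$, all values are nonnegative.

To pass from acyclic digraphs to arbitrary ones, we shall treat certain sets of
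vertices as if they were single vertices.

\begin{definition}
An $r$\textbf{-cell} of a digraph $G$ is a set $Q$ of vertices together with a
set $\widehat{Q}\supset Q$, its \textbf{hull}, of one of the following two kinds.

\emph{(i)} $Q=\widehat{Q}$ is a single vertex; such a cell is \textbf{trivial}.

\emph{(ii)} $|Q|\geq2$, and for all distinct $x,y\in Q$ the orders of the
$xy$-paths in $G[\widehat{Q}]$ include an $r$-dense set whose largest element is
at least $\chi(Q)$.
\end{definition}

\begin{lemma}
\label{cells} Let $0<\gamma<1/2$, let $n$ be sufficiently large in terms of
$\gamma$, and let $G$ be a digraph of order at most $n$. Then there are positive
integers $r=O(\log^{2}n)$ and $h=O(\log^{9}n)$, and $r$-cells
$Q_{1},\dots,Q_{m}$ with pairwise disjoint hulls, such that:

\emph{(i)} all but at most $3\gamma n$ vertices of $G$ lie in $Q_{1}\cup\dots\cup Q_{m}$;

\emph{(ii)} in all, at most $hn$ arcs go from a cell $Q_{j}$ to a cell $Q_{i}$ with $i<j$;

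\emph{(iii)} at most $\gamma^{2}n/(10h)$ of the cells are nontrivial.
\end{lemma}

\subsection{Chopping and collating}

In a graph with small independence number every long path has a short chord,
and this is how paths are chopped in \cite{Nik}. In a digraph all chords may
point backwards, even in a tournament. We therefore do not try to chop a given
path. We show instead that if long paths survive the deletion of any small set
of vertices, then some long path can be chopped.

\begin{definition}
An $r$\textbf{-network} is an acyclic digraph in which every arc $e$ carries an
$r$-dense set $\Lambda(e)$ of positive integers. The \textbf{weight} of $e$ is
$\lambda(e)=\max\Lambda(e)$, and the weight of a path is the sum of the weights
of its arcs. We write $\Lambda(u,w)$ for the set of all sums $t_{1}+\dots+t_{j}$
such that $t_{i}\in\Lambda(e_{i})$ and $e_{1},\dots,e_{j}$ are the arcs of a
$uw$-path. In particular, $\Lambda(u,u)=\{0\}$.
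\end{definition}

\begin{lemma}[Chopping]
\label{chop} Let $0<\gamma,\eta\leq1$, let $r,L,N$ be positive integers, and set
\[
D=r\left(1+\left\lceil\frac{32\ln(2N)}{\gamma\eta^{2}}\right\rceil\right).
\]
Every $r$-network $H$ of order at most $N$ has one of the following properties:

\emph{(i)} some set $\Lambda(u,w)$ contains a $D$-dense set whose largest
element is at least $L$;

\emph{(ii)} there is a set $X$ of at most $\eta N$ vertices, none of them a sink
of $H$, such that every path of $H-X$ has weight at most $(1+2\gamma)L$.
\end{lemma}

The next statement is the directed version of the Collating Lemma of \cite{Nik}.

\begin{lemma}[Collating]
\label{coll} Let $V_{1},V_{2}$ be disjoint sets of vertices of a digraph $G$,
let $u,w\in V_{1}$ and $x,v\in V_{2}$, and let $wx$ be an arc. Suppose that:

\emph{(i)} the lengths of the $uw$-paths in $G[V_{1}]$ include a $d$-dense set
with largest element $m$;

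\emph{(ii)} $G[V_{2}]$ has $xv$-paths of all lengths in $[b,b+d]$.

Then $G$ has $uv$-paths of all lengths in $[b+d+1,\ b+d+1+m]$.
\end{lemma}

\subsection{Directed saws}

\begin{definition}
A \textbf{saw} with $d$ teeth and height $b$ is an acyclic digraph that is the
union of a path $(x_{0},\dots,x_{d})$ and, for each $i\in[0,d]$, an $x_{i}v$-path
of length $b$, where $v$ is a fixed vertex. We call $x_{0}$ the \textbf{source}
and $v$ the \textbf{tip} of the saw.
\end{definition}

In an acyclic digraph every walk is a path. Hence such a saw has $x_{0}v$-paths
of all lengths in $[b,b+d]$, and it has at most $(d+1)(b+1)$ vertices. Measuring
distances to one vertex along a path is also the device behind (\ref{und}) in
\cite{DMS}.

Throughout the paper we set
\[
\sigma=\lceil8\ln(2n)\rceil+1,
\]
and we call a saw \emph{low} if its height is less than $\sigma$.

\begin{lemma}
\label{saw} Let $d\geq1$. If a digraph $G$ of order $m\leq n$ contains no low
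saw with $d$ teeth, then $m\leq4d^{2}\sigma^{4}\alpha(G)$.
\end{lemma}

It follows that almost every vertex can be provided with a saw in advance.

\begin{lemma}
\label{res} Let $0<\gamma<1$ and $d\geq1$, and let $G$ be a digraph of order $n$
with $\alpha(G)\leq k$, where
\[
n/k\geq140\,d^{2}\sigma^{4}/\gamma^{3}.
\]
Then there is a set $V_{1}$ of at least $(1-\gamma)n$ vertices such that every
vertex of $V_{1}$ sends an arc to the source of a low saw with $d$ teeth that is
disjoint from $V_{1}$.
\end{lemma}

\subsection{Proofs of the theorems}

In both proofs we set
\[
\gamma=\varepsilon/8,\qquad L=\lfloor(1-\varepsilon)n/k\rfloor.
\]
The acyclic case shows how the lemmas fit together, so we take it first.

\medskip
\begin{proof}[Proof of Theorem \ref{acyc}]
Let $d=O(\log n)$ be the number $D$ of Lemma \ref{chop} for $r=1$, $\eta=\gamma$
and $N=n$. If $C$ is large, then $L\geq1$ and Lemma \ref{res} applies; let
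$V_{1}$ be the set it gives. Make $H=G[V_{1}]$ into a $1$-network by setting
$\Lambda(e)=\{1\}$ for every arc, and apply Lemma \ref{chop}.

Suppose that (ii) holds. Then $H-X$ has at least $(1-2\gamma)n$ vertices, and by
Theorem \ref{GR} its chromatic number is at most $(1+2\gamma)L+1$. Hence
\[
(1-2\gamma)n\leq k\left((1+2\gamma)L+1\right)\leq(1-6\gamma)n+k,
\]
which is false for large $C$. So (i) holds. We apply Lemma \ref{coll} to the
$uw$-paths in $H$ and a saw that follows $w$, and obtain paths with the same ends
of all lengths in $[d+\sigma,L]$. Since $d+\sigma=O(\log n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $L\geq\log^{50}n$, as otherwise there is nothing to prove.
Set $d=\lceil\log^{22}n\rceil$. Since $d^{2}\sigma^{4}=O(\log^{48}n)$, Lemma
\ref{res} applies for large $n$; let $V_{1}$ be the set it gives. We have
$d+\sigma\leq\log^{50}n$, so by Lemma \ref{coll} it suffices to prove the
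following assertion.
\begin{quote}
$(\ast)$ For some $u,w\in V_{1}$, the lengths of the $uw$-paths in $G[V_{1}]$
include a $d$-dense set whose largest element is at least $L-1$.
\end{quote}
Assume that $(\ast)$ is false.

Apply Lemma \ref{cells} to $G[V_{1}]$, obtaining $r$, $h$ and cells
$Q_{1},\dots,Q_{m}$ whose hulls lie in $V_{1}$. The cells and hulls stay fixed
for the rest of the proof. For each cell $Q$ fix a proper colouring
$c:Q\rightarrow[1,\chi(Q)]$ of $G[Q]$. Set
\[
\eta=\frac{\gamma^{2}}{20h},\qquad R=\left\lfloor\frac{4h}{\gamma}\right\rfloor+1\leq\frac{5h}{\gamma}.
\]
For these $\gamma,\eta,r$ and for $N=2n$, the number $D$ in Lemma \ref{chop} is
$O(\log^{21}n)$. Thus $D\leq d$ for large $n$.

We shall carry out $R$ rounds, maintaining a set $U\subset Q_{1}\cup\dots\cup Q_{m}$
and a real function $\theta$ on the cells. An arc of $G[U]$ from a cell $Q$ to a
different cell $Q'$ is \emph{forward} if $\theta(Q)>\theta(Q')$, and
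\emph{backward} otherwise. Initially $U$ is the union of the cells and
$\theta(Q_{i})=-i$. So at the start $|U|\geq(1-4\gamma)n$, and there are at most
$hn$ backward arcs.

In each round we use Lemma \ref{chop} to colour almost all of $U$ with about $L$
colours so that no forward arc is monochromatic. As $\alpha(G)\leq k$, many
backward arcs must be monochromatic, and we change $\theta$ so that a quarter of
them become forward. More precisely, each round removes at most
$\gamma^{2}n/(5h)$ vertices from $U$ and reduces the number of backward arcs by
at least $\gamma n/4$. Since $R\gamma n/4>hn$, this is a contradiction. Note that
up to the end of round $R$ we shall always have
\begin{equation}
|U|\geq(1-4\gamma)n-R\,\frac{\gamma^{2}n}{5h}\geq(1-5\gamma)n.\label{sizeU}
\end{equation}
We now describe one round.

\medskip
\textbf{Step 1.} \emph{The network.}

Let $x$ be a vertex of a cell $Q$. An \emph{exit} for $x$ is any vertex of
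$Q\setminus\{x\}$ if $Q$ is nontrivial, and is $x$ itself if $Q$ is trivial. For
each exit $y$ for $x$ fix an $r$-dense set $\Lambda_{xy}$ of orders of $xy$-paths
in $G[\widehat{Q}]$ with $\max\Lambda_{xy}\geq\chi(Q)$. For a trivial cell this
set is $\{1\}$.

Define a digraph $H$ whose vertices are the elements $x$ of $U$ and a new copy
$x^{\circ}$ of each of them. It has arcs of two kinds.

\begin{itemize}
\item For $x,x'\in U$ we include the arc $xx'$ if there is an exit $y$ for $x$
such that $yx'$ is a forward arc. We choose one such $y$ and set
$\Lambda(xx')=\Lambda_{xy}$.

\item For every $x\in U$ we include the arc $xx^{\circ}$. We choose any exit $y$
for $x$ and set $\Lambda(xx^{\circ})=\Lambda_{xy}$.
\end{itemize}
The vertices $x^{\circ}$ are sinks, and $\theta$ decreases strictly along arcs of
the first kind. So $H$ is an $r$-network of order at most $2n$. Every arc of $H$
that starts in a cell $Q$ has weight at least $\chi(Q)$.

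A path of $H$ meets each cell at most once, and the hulls are disjoint. Hence the
paths inside the hulls that correspond to its arcs combine into a path of
$G[V_{1}]$. It follows that for $u,w\in U$ every $t\in\Lambda(u,w)$ is the length
of a $uw$-path in $G[V_{1}]$. Likewise, for every $t\in\Lambda(u,x^{\circ})$ there
is a $uy$-path of length $t-1$ in $G[V_{1}]$, where $y$ is the exit chosen for
$xx^{\circ}$. As $(\ast)$ is false, property (i) of Lemma \ref{chop} fails for
$H$. Let $X$ be as in property (ii); then $X\subset U$ and $|X|\leq2\eta n$.

\medskip
\textbf{Step 2.} \emph{The colouring.}

For $x\in U\setminus X$ let $t(x)$ be the largest weight of a path of $H-X$
starting at $x$. For each cell $Q$ that meets $U\setminus X$, choose
$x_{Q}\in Q\cap(U\setminus X)$ with $t(x_{Q})$ minimal, and put $t(Q)=t(x_{Q})$.
Since $x_{Q}x_{Q}^{\circ}$ is an arc of $H-X$, we have
\[
\chi(Q)\leq t(Q)\leq(1+2\gamma)L.
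\]
Obtain $U'$ from $U\setminus X$ by removing $x_{Q}$ for every nontrivial cell $Q$.
By Lemma \ref{cells}(iii),
\[
|U\setminus U'|\leq2\eta n+\frac{\gamma^{2}n}{10h}=\frac{\gamma^{2}n}{5h},
\]
as promised.

Let $yx'$ be a forward arc from $Q$ to $Q'$ with both ends in $U'$. Then $y$ is an
exit for $x_{Q}$, so $x_{Q}x'$ is an arc of $H-X$. Therefore
\begin{equation}
t(Q)\geq\chi(Q)+t(x')\geq\chi(Q)+t(Q').\label{levels}
\end{equation}
Give each $x\in Q\cap U'$ the colour $t(Q)-\chi(Q)+c(x)$. This colour lies in
$[t(Q)-\chi(Q)+1,\ t(Q)]$, so at most $(1+2\gamma)L$ colours are used. No arc
inside a cell is monochromatic, and by (\ref{levels}) no forward arc is
monochromatic.

A set of $s$ vertices induces at most $k$ components in the underlying graph, so
it spans at least $s-k$ arcs. Applying this to the colour classes, and using
(\ref{sizeU}) for $U'$, we find that the number of monochromatic arcs is at least
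\[
|U'|-(1+2\gamma)Lk\geq(1-5\gamma)n-(1+2\gamma)(1-8\gamma)n\geq\gamma n.
\]
All these arcs are backward.

\medskip
\textbf{Step 3.} \emph{The new order of the cells.}

For the cells $Q$ that meet $U'$, choose $\theta'(Q)$ independently and uniformly
from the two numbers
\[
t(Q)-\chi(Q)+\tfrac{1}{3}\qquad\text{and}\qquad t(Q)-\tfrac{1}{3}.
\]
By (\ref{levels}), every forward arc of $G[U']$ remains forward for $\theta'$. Now
consider a monochromatic arc from $Q$ to $Q'$, of colour $j$. We have
$t(Q)\geq j$ and $t(Q')-\chi(Q')\leq j-1$. With probability $1/4$ the larger
number is chosen for $Q$ and the smaller one for $Q'$, and then
\[
\theta'(Q)\geq j-\tfrac{1}{3}>j-\tfrac{2}{3}\geq\theta'(Q').
\]
So for some choice of $\theta'$ at least $\gamma n/4$ backward arcs become
forward. Replacing $U$ and $\theta$ by $U'$ and $\theta'$ finishes the round, and
with it the proof.
\end{proof}

\subsection{Proofs of the lemmas}

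\begin{proof}[Proof of Lemma \ref{shift}]
Let the $s_{w}$ be independent exponential random variables of rate
$\beta=\eta/(2M)$. For every $a\in\mathbb{R}\cup\{-\infty\}$ we have
\[
\mathbb{P}(s_{w}\geq a+M)\geq e^{-\beta M}\,\mathbb{P}(s_{w}\geq a).
\]
Fix $v$, and fix $w$ with $f(v,w)$ finite. Conditioning on all $s_{w'}$ with
$w'\neq w$, we see that the probability of (\ref{margin}) is at least
$e^{-\beta M}$ times the probability that $w$ maximizes $f(v,w')+s_{w'}$ over
$w'\in V$. For different $w$ the events (\ref{margin}) are disjoint, and some $w$
attains the maximum. So $v$ has a root with probability at least
$e^{-\beta M}\geq1-\eta/2$.

By Markov's inequality, the probability that more than $\eta|V|$ elements have no
root is less than $1/2$. The probability that some $s_{w}$ exceeds
$\ln(2N)/\beta$ is at most $N/(2N)=1/2$. Hence a suitable choice exists.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cells}]
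Set
\[
\rho=\lceil\gamma^{-1}\log^{2}n\rceil,\qquad r=16\rho+8,\qquad z=\lceil8r^{4}/\gamma\rceil.
\]
Call a digraph $K$ \emph{robust} if for every set $Z$ of at most $z$ vertices and
all vertices $u,v\notin Z$ there is a $uv$-path of length at most $2\rho$ in $K-Z$.

\medskip
\textbf{Step 1.} \emph{Making all strong components robust.}

We use the ball growing argument familiar from \cite{LeRa}. Suppose that a strong
component $K$ of the current digraph is not robust, and let $Z,u,v$ witness this.
In $K-Z$, the out-ball of radius $\rho$ around $u$ and the in-ball of radius
$\rho$ around $v$ are disjoint. By symmetry, assume that the former has at most
$|K|/2$ vertices.

Let $B_{j}$ be the out-ball of radius $j$ around $u$ in $K-Z$, and put
$\delta=\gamma/\log n$. Since $(1+\delta)^{\rho}\geq2^{\delta\rho}\geq n$, there is
$j<\rho$ with $|B_{j+1}|\leq(1+\delta)|B_{j}|$. Delete the vertices of
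$B_{j+1}\setminus B_{j}$ and the arcs from $B_{j}$ to $Z$. Charge $\delta$ vertices
and $z$ arcs to each vertex of $B_{j}$; this pays for the deletion. Now no arc
goes from $B_{j}$ to the rest of $K$, so every vertex of $B_{j}$ lies in a strong
component of order at most $|K|/2$.

As $K$ was strong, something has been deleted, so repeating this operation we
eventually stop. Each vertex is charged at most $\log n$ times. Thus, after
deleting at most $\gamma n$ vertices and $zn\log n$ arcs, all strong components
are robust. List them so that every undeleted arc between two of them goes from
the earlier to the later one.

\medskip
\textbf{Step 2.} \emph{Separating small and large components.}

Put $\tau=\lceil20/\gamma^{2}\rceil$ and $a_{j}=\lceil z\log n\rceil\tau^{j}$. For
some $j$ with $0\leq j<\lceil1/\gamma\rceil$, the components of order greater than
$a_{j}$ and at most $a_{j+1}$ cover at most $\gamma n$ vertices. Discard these
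components, and set $h=2a_{j}=O(\log^{9}n)$.

Replace every component of order at most $a_{j}$ by its vertices, listed
consecutively as trivial cells. These components span at most $a_{j}n$ arcs, so at
most $zn\log n+a_{j}n\leq hn$ arcs of $G$ go from a later member of the list to an
earlier one. Each other component has more than $\tau a_{j}\geq10h/\gamma^{2}$
vertices. It remains to find in each such component $K$ an $r$-cell $Q$ with hull
$V(K)$ and $|Q|\geq(1-\gamma)|K|$; then (i)--(iii) all follow.

\medskip
\textbf{Step 3.} \emph{Turning a large component into a cell.}

Since $K$ is robust and $|K|\geq z+2$, all its in- and out-degrees exceed $z$. Let
$W$ contain each vertex of $K$ independently with probability $\gamma/(2r^{3})$.
With probability at least $1/2$ we have $|W|\leq\gamma|K|/r^{3}$. Each vertex has
in expectation at least $4r$ out-neighbours and at least $4r$ in-neighbours in
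$W$. By Chernoff's inequality, the probability that one of these $2|K|$ numbers is
at most $r$ is at most $2ne^{-r/2}<1/2$. So we can fix $W$ with
$|W|\leq\gamma|K|/r^{3}$ such that every vertex of $K$ has more than $r$
out-neighbours and more than $r$ in-neighbours in $W$.

Fix $J\subset W$ with $|J|=r+1$. For all distinct $w\in W$ and $w_{0}\in J$, choose
$r+1$ paths from $w$ to $w_{0}$ of length at most $2\rho$ with pairwise disjoint
interiors; a path with empty interior may be repeated. This can be done greedily,
because $2\rho r\leq z$. Choose $r+1$ such paths from $w_{0}$ to $w$ as well. Let
$S$ consist of $W$ and the vertices of all the chosen paths, and let
$Q=V(K)\setminus S$. As $2\rho\leq r/8$,
\[
|S|\leq|W|\left(1+2(r+1)^{2}r/8\right)\leq r^{3}|W|\leq\gamma|K|.
\]

Let $u,v\in Q$, and let $Z\subset S$ have at most $r$ vertices. Outside $Z$ we can
pick an out-neighbour $w\in W$ of $u$, an in-neighbour $w'\in W$ of $v$, and a
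vertex $w_{0}\in J$. We can go from $w$ to $w_{0}$ and from $w_{0}$ to $w'$ along
chosen paths that avoid $Z$. Thus $S\setminus Z$ contains a path of order at most
$4\rho+1$ from an out-neighbour of $u$ to an in-neighbour of $v$. We call it a
\emph{link} from $u$ to $v$. Since $3(4\rho+1)\leq r$, any four pairs of vertices
of $Q$ have pairwise disjoint links.

Let $P$ be a longest path of $G[Q]$; its order $|P|$ is at least $\chi(Q)$ by
Theorem \ref{GR}. Let $x,y\in Q$ be distinct and let $a\in[1,|P|]$. Take the first
$a$ vertices of $P$ and remove $x$ and $y$ if they are among them. At most three
subpaths remain. Join $x$, these subpaths, and $y$ in succession by at most four
disjoint links. We get an $xy$-path in $G[V(K)]$ of order at least $a$ and at most
\[
a+2+4(4\rho+1)=a+r-2.
\]
Use this first with $a=1$, and then with $a=t+1$ whenever the last order $t$
obtained is less than $|P|$. The resulting orders form an $r$-dense set whose
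largest element is at least $|P|$. Hence $Q$ is an $r$-cell.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chop}]
Assume that (i) fails. We shall delete a few vertices and define on the others a
function $\Phi$ with values between $0$ and $(1+2\gamma)L$ that decreases by at
least $\lambda(e)$ along every arc $e$. This implies (ii). Set
\[
p=\left\lceil\frac{2}{\eta}\right\rceil+1\leq\frac{4}{\eta},\qquad\mu=\frac{\gamma\eta L}{4p\ln(2N)}.
\]

If $\Lambda(v,w)$ has an element not exceeding $D$, let $T(v,w)$ be the largest
$t\in\Lambda(v,w)$ for which $\Lambda(v,w)\cap[0,t]$ is $D$-dense, and put
\[
f(v,w)=T(v,w)-\mu\dist(v,w).
\]
Otherwise put $f(v,w)=-\infty$. Since (i) fails, $T(v,w)<L$ whenever it is defined.

Apply Lemma \ref{shift} with $M=\mu p$ and with $\eta/2$ in place of $\eta$. We
obtain numbers $0\leq s_{w}\leq\gamma L$ such that all but at most $\eta N/2$
vertices have a root. If $v$ has root $w$, write $B(v)=\dist(v,w)$, so that
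\[
0\leq F(v)=s_{w}+T(v,w)-\mu B(v)\leq(1+\gamma)L.
\]
In particular, $\mu B(v)\leq2L$, whence
\[
B(v)\leq\frac{8p\ln(2N)}{\gamma\eta}\leq\frac{32\ln(2N)}{\gamma\eta^{2}}.
\]
Every set $\Lambda(e)$ has an element not exceeding $r$, and so
\begin{equation}
\min\Lambda(v,w)\leq rB(v)\leq D-r.\label{minL}
\end{equation}

As in Baker's technique \cite{Bak}, we delete one residue class of distances.
Choose $a\in[1,p-1]$ such that at most $N/(p-1)\leq\eta N/2$ vertices satisfy
$B(v)\equiv a\pmod p$. Let $X$ consist of these vertices and of the vertices that
have no root. Then $|X|\leq\eta N$. A sink $v$ is its own root and has $B(v)=0$,
so it is not in $X$.

For $v\notin X$ let $b(v)\in[1,p-1]$ be the residue of $B(v)-a$ modulo $p$, and put
\[
\Phi(v)=F(v)+\mu\,b(v).
\]
Since $\mu p\leq\gamma L$, we have $0\leq\Phi(v)\leq(1+2\gamma)L$.

Let $e=uv$ be an arc of $H-X$, and let $w$ be the root of $v$. As $H$ is acyclic,
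$e$ can be put in front of every $vw$-path. Hence $\dist(u,w)\leq B(v)+1$, and with
$A=\Lambda(v,w)\cap[0,T(v,w)]$ the set
\[
\left(\min\Lambda(e)+A\right)\cup\left(\Lambda(e)+T(v,w)\right)
\]
is contained in $\Lambda(u,w)$. By (\ref{minL}) its least element is at most $D$,
and its consecutive elements differ by at most $D$. Therefore
\begin{equation}
T(u,w)\geq T(v,w)+\lambda(e).\label{Tup}
\end{equation}

\textbf{Case 1.} \emph{The root of $u$ is $w$.}

The numbers $B(u)-b(u)$ and $B(v)-b(v)$ are congruent modulo $p$, and
\[
B(u)-b(u)<B(u)\leq B(v)+1\leq B(v)-b(v)+p.
\]
So $B(u)-b(u)\leq B(v)-b(v)$. Together with (\ref{Tup}) this gives
\[
\Phi(u)=s_{w}+T(u,w)-\mu\left(B(u)-b(u)\right)\geq\Phi(v)+\lambda(e).
\]

\textbf{Case 2.} \emph{The root of $u$ is not $w$.}

By (\ref{margin}) and (\ref{Tup}),
\[
F(u)\geq f(u,w)+s_{w}+\mu p\geq F(v)+\lambda(e)-\mu+\mu p.
\]
Since $b(u)\geq1$ and $b(v)\leq p$, we again obtain $\Phi(u)\geq\Phi(v)+\lambda(e)$.
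\end{proof}

\begin{proof}[Proof of Lemma \ref{coll}]
For each $t$ in the given $d$-dense set, $G$ has $uv$-paths of all lengths in
$[t+1+b,\ t+1+b+d]$. Successive intervals of this form intersect. The first one
starts at $b+d+1$ or earlier, and the last one ends at $b+d+1+m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{saw}]
Suppose first that $G$ is acyclic. Apply Lemma \ref{shift} with $N=n$, $M=2$,
$\eta=1/2$ and $f(v,w)=-\dist(v,w)$. Then $0\leq s_{w}\leq8\ln(2n)$, and at least
$m/2$ vertices have a root. For such a vertex $v$, let $B(v)$ be the distance from
$v$ to its root. As $F(v)\geq0$, both $\lfloor F(v)\rfloor$ and $B(v)$ lie in
$[0,\sigma-1]$. Colour $v$ by the pair $(\lfloor F(v)\rfloor,B(v))$; this uses at
most $\sigma^{2}$ colours.

Let $uv$ be an arc whose ends have different roots, and let $w$ be the root of
$v$. Then
\[
F(u)\geq-\dist(u,w)+s_{w}+2\geq F(v)+1,
\]
so $u$ and $v$ have different colours. Consequently, the vertices of a
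monochromatic path have a common root, and they are all at the same distance from
it. Such a path of length $d$, together with shortest paths to the root, would be
a low saw with $d$ teeth. So there is none, and by Theorem \ref{GR} every colour
class has chromatic number at most $d$. Thus $\alpha(G)\geq m/(2d\sigma^{2})$.

In general, order the vertices of $G$ arbitrarily. The arcs that go up in this
order form an acyclic digraph, so some set $I$ of at least $m/(2d\sigma^{2})$
vertices spans none of them. Then $G[I]$ is acyclic, and it has an independent set
of size at least $|I|/(2d\sigma^{2})\geq m/(4d^{2}\sigma^{4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{res}]
Let $Y$ be the set of sources of low saws with $d$ teeth. For each $y\in Y$ fix one
such saw $S_{y}$ with source $y$; it has at most $2d\sigma$ vertices. The digraph
$G-Y$ contains no low saw with $d$ teeth, so by Lemma \ref{saw} it has at most
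$4d^{2}\sigma^{4}k$ vertices.

Put $q=32d\sigma/\gamma^{2}$. The vertices of $Y$ that have fewer than $q$
out-neighbours in $Y$ induce a digraph whose underlying graph has average degree
less than $2q$. By Tur\'{a}n's theorem there are at most $(2q+1)k$ of them. Hence
the number of vertices of $G$ with fewer than $q$ out-neighbours in $Y$ is at most
\[
4d^{2}\sigma^{4}k+(2q+1)k\leq69\,d^{2}\sigma^{4}k/\gamma^{2}\leq\gamma n/2.
\]

Select each $y\in Y$ independently with probability $\gamma/(8d\sigma)$. The
expected number of vertices in the saws $S_{y}$ with $y$ selected is at most
$\gamma n/4$. A vertex with at least $q$ out-neighbours in $Y$ has no selected
out-neighbour with probability at most $e^{-4/\gamma}\leq\gamma/4$. Let $V_{1}$ be
the set of vertices that have a selected out-neighbour and lie in no saw $S_{y}$
with $y$ selected. The expected size of $V_{1}$ is at least $(1-\gamma)n$, and the
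lemma follows.
\end{proof}

\subsection{Concluding remarks and open problems}

Chv\'{a}tal \cite{Chv} and Gy\'{a}rf\'{a}s and Lehel \cite{GyLe} showed that every
$q$-colouring of the arcs of a tournament of order $n$ has a monochromatic path of
order at least $n^{1/q}$. For fixed $q$ and large $n$, Theorem \ref{main} gives two
vertices joined, in a single colour, by paths of all lengths in
$[\log^{50}n,(1-\varepsilon)n^{1/q}]$. Indeed, let $I_{0}$ be the vertex set, and let
$I_{i}$ be a largest subset of $I_{i-1}$ spanning no arc of colour $i$. Then
$|I_{q}|=1$, so $|I_{i-1}|/|I_{i}|\geq n^{1/q}$ for some $i$, and the theorem applies
to the arcs of colour $i$ inside $I_{i-1}$.

Theorem \ref{main} has no analogue for directed cycles, even in strong digraphs.
On the vertex set $[1,n]$, $n\geq3$, take the arcs from $i$ to $i+1$, and the arcs
from $j$ to $i$ whenever $j-i$ is positive and even. This digraph is strong and has
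independence number at most $2$. A directed cycle with least vertex $i$ and greatest
vertex $j$ must be $(i,i+1,\dots,j,i)$, so all its directed cycles are odd.

The left end in Theorem \ref{main} cannot be $o(\log n/\log\log n)$. The random
construction of Erd\H{o}s \cite{Erd} gives, for each fixed $A$, graphs with
$n/\alpha\geq\log^{A}n$ and girth at least $c_{A}\log n/\log\log n$. In an
orientation of such a graph, two $uv$-paths cannot both be shorter than half the
girth. On the other hand, we have not reached the left end of (\ref{und}) for
general digraphs, and Theorem \ref{main} says nothing when $n/k<\log^{50}n$. The
exponent $50$ is far from optimized, and Theorem \ref{acyc} suggests that it can be
replaced by $1$.

\begin{conjecture}
For every $\varepsilon\in(0,1)$ there is $C$ such that every digraph of order
$n\geq2$ and independence number at most $k$ has vertices $u,v$ that are joined by
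$uv$-paths of all lengths in $[C\log n,(1-\varepsilon)n/k]$.
\end{conjecture}

In view of Theorem \ref{GR}, it would also be interesting to know whether $n/k$ can
be replaced by $\chi(G)$ in Theorem \ref{main}.

\end{document}
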